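\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lv}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Construction of Weakly and Strongly Aperiodic Subshifts of Finite Type on Baumslag-Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Esnay and Moutot proved that a residually finite Baumslag-Solitar group $BS(m,n)$ with $|m|\geq 2$ or $|n|\geq 2$ has a strongly aperiodic subshift of finite type (SFT), and also one that is weakly but not strongly aperiodic. We give a short proof of this theorem by a single construction. Two local rules define an SFT that is weakly but not strongly aperiodic, and a third rule makes it strongly aperiodic. The proof has no case distinction on $m$ and $n$, does not use residual finiteness, and quotes only the description of the Bass-Serre tree.
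\end{abstract}

\section*{Introduction}

Wang~\cite{Wang} asked whether a finite set of tiles that tiles the plane must also tile it periodically, and Berger~\cite{Berger} showed that the answer is no. Much later, Kari~\cite{Kari} found an arithmetic example. Each row of one of his tilings encodes a real number, and the tiles multiply this number by a rational factor from one row to the next. No nonempty product of the factors equals $1$, and this prevents periodicity.

Subshifts of finite type (SFTs) extend these questions to other groups, where aperiodicity has two meanings. A weakly aperiodic SFT has no finite orbit, while a strongly aperiodic SFT has no nontrivial stabilizer. For SFTs on $\Z^2$ the two notions agree, and Bitar~\cite{Bitar} conjectures that very few groups behave in this way.

Aubrun and Kari~\cite{AK} carried Kari's tiles over to the Baumslag-Solitar groups $BS(m,n)$ and obtained weakly aperiodic SFTs. Esnay and Moutot~\cite{EM} then proved that when $BS(m,n)$ is residually finite and $|m|\geq 2$ or $|n|\geq 2$, it has both a strongly aperiodic SFT and a weakly but not strongly aperiodic one. Their proof combines a close study of the Aubrun-Kari tiles, a construction based on substitutions, and theorems of Jeandel~\cite{Jeandel} and of Carroll and Penland~\cite{CP}. Aubrun and Schraudner~\cite{AS} gave another strongly aperiodic SFT on $BS(1,n)$. Aubrun, Bitar and Huriot-Tattegrain~\cite{ABH} extended the existence of strongly aperiodic SFTs to all generalized Baumslag-Solitar groups other than $\Z$. They build SFTs on $\mathbb{F}_n\times\Z$ and on $BS(2,3)$, take $BS(1,n)$ from earlier work, and reach the other groups through the quasi-isometry theorems of Whyte~\cite{Whyte} and Cohen~\cite{Cohen}.

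In this paper one construction gives both halves of the theorem of Esnay and Moutot. After the definitions (Section~\ref{sec:def}), we introduce an SFT $Y$ in which every coset of $\langle a\rangle$ points to a neighboring coset, and a multiplication is performed along each pointer (Section~\ref{sec:kari}). This SFT is weakly but not strongly aperiodic (Section~\ref{sec:weak}). Requiring that every edge of the Bass-Serre tree carry a pointer makes it strongly aperiodic (Section~\ref{sec:strong}). The table compares the proofs, with ours in bold.

\begin{center}
\small
\begin{tabularx}{\textwidth}{|l|X|X|}
\hline
Group & Strongly aperiodic SFT & Weakly-not-strongly aperiodic SFT\\
\hline
$BS(1,n)$ & Aubrun-Kari tiles and an irrational rotation~\cite{EM}; hyperbolic tilings~\cite{AS} & Substitutions~\cite{EM}\\
\hline
$BS(n,n)$ & Transfer from $\mathbb{F}_n\times\Z$~\cite{EM,ABH} & Aubrun-Kari tiles~\cite{AK,EM}\\
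\hline
Other $BS(m,n)$ & Transfer from $BS(2,3)$~\cite{ABH} & Aubrun-Kari tiles~\cite{AK,EM}\\
\hline
\textbf{All of these} & \textbf{Rules (R1), (R2), (R3)} & \textbf{Rules (R1), (R2)}\\
\hline
\end{tabularx}
\end{center}

Several ingredients are borrowed. Multiplication with carries and the encoding of reals by balanced sequences are due to Kari~\cite{Kari}, and on these groups to Aubrun and Kari~\cite{AK}. Reading the value of a row as an upper limit of averages appears in~\cite{Jeandel}. The idea of computing along a flow on the tree is the path-folding technique of~\cite{ABH}, which is the closest earlier work.

The simplification comes from three choices. First, each multiplication divides by a prime $p$ that does not divide $mn$, so that counting powers of $p$ rules out periods for all $m$ and $n$ at once. Second, we separate the pointers from the condition that they form a flow, and the weakly aperiodic SFT is what remains when that condition is dropped. Third, we round the carries to integers, so that the sequences written on different cosets need not be aligned with each other.

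\section{Definitions}
\label{sec:def}

\subsection{Baumslag-Solitar groups}

Throughout, $m$ and $n$ are nonzero integers of either sign, and
\[ G=BS(m,n)=\langle a,b\mid ba^mb^{-1}=a^n\rangle . \]
The \emph{level} of $g\in G$ is the coset $\Lv_g=g\langle a\rangle$. The \emph{height} is the homomorphism $G\to\Z$ sending $a$ to $0$ and $b$ to $1$; it is constant on each level. Let $T$ be the graph whose vertices are the levels, with $\Lv_g$ adjacent to $\Lv_{gb}$ for every $g\in G$. The group acts on $T$ by left multiplication. Put
\[ S=\{a^ib : 0\leq i<|n|\}\cup\{a^ib^{-1} : 0\leq i<|m|\}. \]
The following standard fact about HNN extensions is the only result we quote.

\begin{prop}[Bass-Serre tree, {\cite[Chapter I, \S5]{Serre}}]
\label{prop:tree}
The element $a$ has infinite order and $T$ is a tree. The neighbors of $\Lv_g$ are the $|m|+|n|$ levels $\Lv_{gs}$ with $s\in S$, and these are pairwise distinct.
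\end{prop}

To $s\in S$ we attach the pair $(k,l)=(n,m)$ if $s=a^ib$, and $(k,l)=(m,n)$ if $s=a^ib^{-1}$. In both cases the defining relation gives
\begin{equation}
\label{eq:comm}
a^ks=sa^l .
\end{equation}

The levels $\Lv_{b^j}$, $j\in\Z$, have distinct heights, so they form a biinfinite path in $T$. We call it the \emph{axis}, and write $\delta(v)$ for the distance from a level $v$ to it. The axis is preserved by $b$, hence $\delta(bv)=\delta(v)$.

\subsection{Subshifts}

Given a finite alphabet $\A$, the group $G$ acts on the \emph{configurations} $x\in\A^G$ by $(\gamma\cdot x)_g=x_{\gamma^{-1}g}$. An \emph{SFT} is a set of the form
\[ \{x\in\A^G : (x_{gw})_{w\in W}\in P \text{ for all } g\in G\}, \]
where $W\subset G$ is finite and $P\subseteq\A^W$. A \emph{period} of $x$ is an element $\gamma$ of its stabilizer, so that $x_{\gamma g}=x_g$ for all $g$. A nonempty SFT is \emph{weakly aperiodic} if all its configurations have infinite orbit. It is \emph{strongly aperiodic} if none of its configurations has a period other than the identity $e$.

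\section{A variation on a construction by Kari}
\label{sec:kari}

\subsection{A multiplying SFT}

Fix a prime $p$ that does not divide $mn$, and let $C=(p+1)(|m|+|n|)$. Our alphabet is
\[ \A=S\times\{1,p+1\}\times\{1,2,\dots,p+1\}\times\{-C,\dots,C\}. \]
We write $x_g=(s_g,u_g,d_g,c_g)$, and call these components the \emph{direction}, the \emph{multiplier}, the \emph{digit} and the \emph{carry} at $g$. When $g$ is fixed, $s$ and $u$ stand for $s_g$ and $u_g$, and $(k,l)$ is the pair attached to $s_g$.

The signed sum of the digits from $g$ to $ga^t$ is
\[ D(g,t)=\sum_{0\leq i<t}d_{ga^i}\quad (t\geq 0),\qquad D(g,t)=-\sum_{t\leq i<0}d_{ga^i}\quad (t<0). \]
It satisfies $D(g,t+t')=D(g,t)+D(ga^t,t')$ for all $t,t'\in\Z$.

\begin{definition}[The SFT $Y$]
Let $Y$ be the set of $x\in\A^G$ such that, for every $g\in G$,
\begin{gather}
\Lv_{ga\,s_{ga}}=\Lv_{g\,s_g}\quad\text{and}\quad u_{ga}=u_g, \tag{R1}\\
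u\,l\,D(g,k)-p\,k\,D(gs,l)=c_g-c_{ga^k}. \tag{R2}
\end{gather}
\end{definition}

The factor $g$ cancels from the first equality of (R1). Thus both rules are fixed conditions on the symbols within a bounded distance of $g$, and $Y$ is an SFT.

Rule (R1) says that each level $v=\Lv_g$ has a well-defined multiplier $u(v)=u_g$ and \emph{points} to a well-defined neighbor $\pi(v)=\Lv_{gs_g}$. By Proposition~\ref{prop:tree}, $s_g$ is the only element $s\in S$ with $gs\in\pi(\Lv_g)$. Since $ga^{jk}s=gsa^{jl}$ by \eqref{eq:comm}, rule (R1) implies
\begin{equation}
\label{eq:same}
s_{ga^{jk}}=s_g\qquad\text{for all } j\in\Z .
\end{equation}

\begin{definition}[Value of a level]
The \emph{value} of the level $\Lv_g$ in a configuration is
\[ \rho(\Lv_g)=\limsup_{|t|\to\infty}\frac{D(g,t)}{t}. \]
\end{definition}

Each quotient $D(g,t)/t$ is an average of digits, so $1\leq\rho\leq p+1$. Moving either end of a sum by a bounded amount changes it by a bounded amount. Therefore $\rho(v)$ does not depend on the choice of $g\in v$, and it is unchanged if $t$ runs only over the multiples of a given nonzero integer.

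\begin{lemma}
\label{lem:mult}
In a configuration of $Y$, every level $v$ satisfies $\rho(\pi(v))=\dfrac{u(v)}{p}\,\rho(v)$.
\end{lemma}

\begin{proof}
Fix $g\in v$. By \eqref{eq:same}, rule (R2) has the same $s,u,k,l$ at all the points $ga^{jk}$. Summing it over consecutive such points and using \eqref{eq:comm}, we get
\[ u\,l\,D(g,jk)-p\,k\,D(gs,jl)=c_g-c_{ga^{jk}}\qquad\text{for all } j\in\Z. \]
The right side is bounded. Dividing by $jkl$ gives
\[ u\,\frac{D(g,jk)}{jk}-p\,\frac{D(gs,jl)}{jl}\longrightarrow 0\qquad\text{as } |j|\to\infty, \]
and taking upper limits gives $u\rho(v)=p\rho(\pi(v))$.
\end{proof}

\subsection{Building configurations}

\begin{prop}
\label{prop:exist}
Let $\pi$ send each level to one of its neighbors, and let $h$ be an integer-valued function on levels such that $h(\pi(v))=h(v)+1$ for all $v$. Then some $x\in Y$ has pointers $\pi$. If moreover $\pi(bv)=b\pi(v)$ and $h(bv)=h(v)$ for all $v$, then $x$ can be chosen to have period $b$.
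\end{prop}

\begin{proof}
\emph{Directions and multipliers.} Define
\[ f(r)=\begin{cases}(p+1)\,r/p & \text{if } 1\leq r<p,\\ r/p & \text{if } p\leq r<p+1.\end{cases} \]
The two branches have images $[1+\frac1p,p+1)$ and $[1,1+\frac1p)$, so $f$ is a bijection of $[1,p+1)$. Put $r_g=f^{h(\Lv_g)}(1)$ and $u_g=p\,f(r_g)/r_g\in\{1,p+1\}$. Let $s_g$ be the element of $S$ with $gs_g\in\pi(\Lv_g)$. Then (R1) holds, and the hypothesis on $h$ gives
\begin{equation}
\label{eq:r}
u\,r_g=p\,r_{gs}.
\end{equation}

\emph{Digits.} Choose a representative $g_0$ of each double coset $\langle b\rangle g\langle a\rangle$. Each of its elements is uniquely of the form $b^jg_0a^t$, because the height determines $j$ and $a$ has infinite order. Setting $z(b^jg_0a^t)=t$ defines a function $z\colon G\to\Z$ with $z(ga)=z(g)+1$ and $z(bg)=z(g)$. Let
\[ d_g=\lfloor r_g(z(g)+1)\rfloor-\lfloor r_g\,z(g)\rfloor\in\{1,\dots,p+1\}. \]
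If $\theta_g\in[0,1)$ is the fractional part of $r_g\,z(g)$, then $d_g=r_g+\theta_g-\theta_{ga}$. Hence
\begin{equation}
\label{eq:D}
D(g,t)=t\,r_g+\theta_g-\theta_{ga^t}\qquad\text{for all } t\in\Z.
\end{equation}

\emph{Carries.} Let $E_g=u\,l\,\theta_g-p\,k\,\theta_{gs}$, so that $|E_g|\leq C$. By \eqref{eq:same} and \eqref{eq:comm}, we have $E_{ga^k}=u\,l\,\theta_{ga^k}-p\,k\,\theta_{gsa^l}$. Using \eqref{eq:D} and then \eqref{eq:r},
\[ u\,l\,D(g,k)-p\,k\,D(gs,l)=kl\,(u\,r_g-p\,r_{gs})+E_g-E_{ga^k}=E_g-E_{ga^k}. \]
The left side is an integer, so the right side equals $\lfloor E_g\rfloor-\lfloor E_{ga^k}\rfloor$. Thus (R2) holds with $c_g=\lfloor E_g\rfloor$.

Under the additional hypothesis, $s_g$, $r_g$ and $z(g)$ are unchanged when $g$ is replaced by $bg$. The same is then true of $u_g$, $d_g$ and $c_g$.
\end{proof}

\subsection{Periods of the configurations}

The pointers and the values are read from the symbols. So if $\gamma$ is a period of $x\in Y$, then for every level $v$,
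\begin{equation}
\label{eq:equiv}
\pi(\gamma v)=\gamma\pi(v)\qquad\text{and}\qquad\rho(\gamma v)=\rho(v).
\end{equation}

\begin{prop}
\label{prop:fix}
A period $\gamma\neq e$ of a configuration of $Y$ fixes no vertex of $T$.
\end{prop}

\begin{proof}
Suppose that $\gamma v=v$ and take $g\in v$. Then $\gamma=ga^tg^{-1}$ for an integer $t\neq0$ that does not depend on the choice of $g$. The digits on $v$ are $t$-periodic, since $d_{ga^{i+t}}=d_{\gamma ga^i}=d_{ga^i}$. Therefore
\[ N(v):=t\,\rho(v)=D(g,t) \]
is a nonzero integer.

By \eqref{eq:equiv}, $\gamma$ also fixes $\pi(v)=\Lv_{gs}$. Let $t'$ be the corresponding integer, so that $\gamma=(gs)a^{t'}(gs)^{-1}$. Then
\[ gsa^{kt'}=\gamma^kgs=ga^{kt}s=gsa^{lt}, \]
and so $kt'=lt$. Together with Lemma~\ref{lem:mult}, this gives
\[ p\,k\,N(\pi(v))=u\,l\,N(v). \]
None of $k$, $l$, $u$ is divisible by $p$. Hence the exponent of $p$ in $N(\pi(v))$ is one less than its exponent in $N(v)$. This applies in turn to $\pi(v),\pi^2(v),\dots$, and yields an infinite decreasing sequence of nonnegative integers, which is absurd.
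\end{proof}

\section{A weakly but not strongly aperiodic SFT on \texorpdfstring{$BS(m,n)$}{BS(m,n)}}
\label{sec:weak}

To obtain a configuration with period $b$, we let all levels point away from the axis.

\begin{theorem}
\label{th:weak}
If $|m|\geq2$ or $|n|\geq2$, then $Y$ is weakly but not strongly aperiodic.
\end{theorem}

\begin{proof}
Every vertex of the tree $T$ has degree at least $3$, so each level $v$ has a neighbor at distance $\delta(v)+1$ from the axis. Choose such a neighbor $\pi(v)$ for each level $v$ of height $0$, and extend this choice to all levels by $\pi(b^jv)=b^j\pi(v)$. Proposition~\ref{prop:exist} with $h=\delta$ gives a configuration of $Y$ with period $b$. So $Y$ is nonempty and not strongly aperiodic.

A configuration with finite orbit would have a period $a^t$ with $t\geq1$. This element is nontrivial and fixes $\Lv_e$, which Proposition~\ref{prop:fix} forbids.
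\end{proof}

\section{A strongly aperiodic SFT on \texorpdfstring{$BS(m,n)$}{BS(m,n)}}
\label{sec:strong}

Let $X\subseteq Y$ be the SFT obtained by also requiring, for every $g\in G$,
\begin{equation}
s_g=b\quad\text{or}\quad s_{gb}=b^{-1}. \tag{R3}
\end{equation}
In other words, of any two adjacent levels, one points to the other.

\begin{theorem}
\label{th:strong}
For all nonzero $m$ and $n$, the SFT $X$ is strongly aperiodic.
\end{theorem}

\begin{proof}
We first check that $X$ is nonempty. Let $\Lv_{b^j}$ point to $\Lv_{b^{j+1}}$, and let each level off the axis point to its neighbor closer to the axis. Every edge of $T$ then carries a pointer. Put $h(v)=j-\delta(v)$, where $\Lv_{b^j}$ is the vertex of the axis nearest to $v$. Then $h(\pi(v))=h(v)+1$, and Proposition~\ref{prop:exist} gives a configuration of $X$.

Now let $\gamma$ be a period of any $x\in X$. Say that two levels $v$ and $w$ \emph{merge} if $\pi^i(w)=\pi^j(v)$ for some $i,j\geq0$. This is an equivalence relation, and adjacent levels merge by (R3). Since $T$ is connected, any two levels merge. Fix a level $v$ and apply this to $w=\gamma v$. By \eqref{eq:equiv}, there are $i,j\geq 0$ with
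\[ \gamma\pi^i(v)=\pi^j(v),\qquad\text{and hence}\qquad\rho(\pi^i(v))=\rho(\pi^j(v)). \]
By Lemma~\ref{lem:mult}, the ratio $\rho(\pi^i(v))/\rho(v)$ is a power of $p+1$ divided by $p^i$. Its denominator in lowest terms is $p^i$, so it determines $i$. Therefore $i=j$, and $\gamma$ fixes the level $\pi^i(v)$. By Proposition~\ref{prop:fix}, $\gamma=e$.
\end{proof}

\section*{Conclusion}

Theorems~\ref{th:weak} and~\ref{th:strong} together give the following statement.

\begin{theorem}
\label{th:main}
Let $m$ and $n$ be nonzero integers with $|m|\geq2$ or $|n|\geq2$. Then $BS(m,n)$ has a strongly aperiodic SFT, and it has an SFT that is weakly but not strongly aperiodic.
\end{theorem}

For residually finite groups this is the theorem of Esnay and Moutot~\cite{EM}. For the others, the same proof recovers the strongly aperiodic SFTs first obtained in~\cite{ABH}. Negative parameters were treated directly. They cannot in general be removed by an isomorphism: $BS(1,2)$ has abelianization $\Z$, while $BS(1,-2)$ has abelianization $\Z\times\Z/3\Z$.

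The constructions of~\cite{AS} on $BS(1,n)$ and of~\cite{ABH} on $\mathbb{F}_n\times\Z$ have the further property of being minimal, which we do not obtain. It would be interesting to know whether a few more rules can give a minimal SFT on every $BS(m,n)$.

\end{document}
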